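\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}(2n,\mathbb{R})}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\Id}{\mathrm{Id}_n}
\newcommand{\Sym}{\mathrm{Sym}(n)}
\newcommand{\om}{\hat{\omega}_{\alpha}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of entropy rigidity]{A Short Proof of Entropy Rigidity for Maximal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Yao's entropy rigidity theorem for maximal representations of a lattice $\Gamma\subset\PSL$ into $\Sp$. By Minkowski's determinant inequality, a natural length of arcs of the limit curve is superadditive. Unless the curve is a diagonal circle, repeated subdivision loses a definite proportion of this length, and this forces the critical exponent below $1$. The lattice may have cusps and torsion.
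\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The orbits of a lattice in $\PSL$ grow in the hyperbolic plane with exponential rate $1$, whatever the lattice (see Patterson~\cite{Pat} and Sullivan~\cite{Sul}). In higher Teichm\"uller theory the growth rate varies with the representation, and its largest value can detect the Fuchsian ones. Potrie--Sambarino~\cite{PS} proved this for Hitchin representations of closed surface groups, and Canary--Zhang--Zimmer~\cite{CZZ1} allowed cusps.

A second family of higher Teichm\"uller spaces consists of the maximal representations, studied by Burger--Iozzi--Wienhard~\cite{BIW} and Burger--Iozzi--Labourie--Wienhard~\cite{BILW}. Yao~\cite{Yao} recently established entropy rigidity for maximal representations into $\Sp$. The purpose of this paper is to deduce his theorem directly from the positivity of the limit map, using only linear algebra and classical facts about Fuchsian groups.

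\subsection{Entropy rigidity}
Let $\Gamma\subset\PSL$ be a lattice, acting on the upper half-plane $\HH$ and on its boundary $S^1=\R\cup\{\infty\}$. Let $\Sp$ be the group of the symplectic form with matrix $\Omega=\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$, and let $\mathcal F_\alpha$ be the space of Lagrangian subspaces of $\R^{2n}$. As in~\cite{Yao}, a representation $\rho:\Gamma\to\Sp$ is \emph{maximal} if some continuous $\rho$-equivariant map $\xi:S^1\to\mathcal F_\alpha$ takes cyclically ordered tuples to positive tuples (see Section~\ref{sec:pos}).

The Cartan projection $\kappa(g)$ of $g\in\Sp$ records the logarithms of its singular values $\sigma_1(g)\ge\dots\ge\sigma_{2n}(g)$. Put
\[
\om(\kappa(g))=\frac2n\sum_{k=1}^n\log\sigma_k(g),\qquad
\delta_\rho(\om)=\inf\Big\{s\ge0\ \Big|\ \sum_{\gamma\in\Gamma}e^{-s\,\om(\kappa(\rho(\gamma)))}<\infty\Big\}.
\]
Writing $\R^{2n}=\R^2\otimes\R^n$, the diagonal copy of $\SL$ in $\Sp$ consists of the matrices $h\otimes\Id$. Its normalizer is
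\[
N_D=\{h\otimes Q\mid h\in\SL,\ Q\in\mathrm O(n)\}.
\]

\begin{theorem}[{Yao~\cite[Theorem~1.1]{Yao}}]\label{main}
Every maximal representation $\rho:\Gamma\to\Sp$ of a lattice $\Gamma\subset\PSL$ satisfies $\delta_\rho(\om)\le1$. Moreover, $\delta_\rho(\om)=1$ exactly when a conjugate of $\rho(\Gamma)$ lies in $N_D$.
\end{theorem}

\subsection{The symmetric space exponent}
Let $X$ be the symmetric space of $\Sp$, with base point $o$ and metric normalized by $d_X(o,go)^2=\frac4n\sum_{k\le n}\log^2\sigma_k(g)$. Let $\delta_X(\rho)$ be the critical exponent of $\sum_\gamma e^{-s\,d_X(o,\rho(\gamma)o)}$. As observed in~\cite{Yao}, Theorem~\ref{main} has the following consequence.

\begin{corollary}
For $\rho$ as above, $\delta_X(\rho)\le1$, with equality exactly when a conjugate of $\rho(\Gamma)$ lies in $N_D$.
\end{corollary}

\begin{proof}
Both exponents are invariant under conjugation. The Cauchy--Schwarz inequality gives $d_X(o,go)\ge\om(\kappa(g))$, with equality for $g\in N_D$. Now apply Theorem~\ref{main}.
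\end{proof}

\subsection{Historical comments}
The problem of bounding the entropy of maximal representations was posed by Wienhard~\cite[Task~22]{Wie}. Collier--Tholozan--Toulisse~\cite{CTT} solved it for closed surface groups and the target $\mathrm{SO}_0(2,n)$.

The proof of Theorem~\ref{main} in~\cite{Yao} starts from the relatively Anosov property of $\rho$ and from the fact that the long root has critical exponent $1$ (Pozzetti--Sambarino--Wienhard~\cite{PSW}, Yao~\cite{Yao2}). It compares two Bowen--Margulis--Sullivan measures, using a measurable hypertransversality property and the ergodic theory of~\cite{CZZ2}. It then identifies the Zariski closure of $\rho(\Gamma)$ by means of Benoist's theorem on limit cones~\cite{Ben}. A note in~\cite{Yao} explains that the comparison of measures can be replaced by a strict convexity theorem of Kim--Zimmer~\cite[Theorem~10.1]{KZ}, which also rests on Patterson--Sullivan theory. We use none of these results. On the other hand, we do not recover the additional information that~\cite{Yao} obtains about the tangent lines of the limit curve.

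Our ingredients have precedents. The determinant cross ratio of a maximal representation is due to Labourie~\cite{Lab}. Estimates for positive definite matrices along the limit curve underlie the collar lemma of Burger--Pozzetti~\cite{BP} and the Basmajian-type inequalities of Fanoni--Pozzetti~\cite{FP}; in the latter, too, equality characterizes diagonal representations. Our inequality~\eqref{eq:super} is a reversed Ptolemy inequality for Labourie's cross ratio, suitably normalized. The corresponding equality is the identity by which Bonahon~\cite[Theorem~13]{Bon} recognized hyperbolic structures among geodesic currents, and the opposite inequality is studied by Jyothis--Mart\'inez-Granado~\cite{JM}. Finally, the passage from a loss at every scale to a drop in exponent, with a separate estimate in the cusps, is familiar from Fuchsian and Kleinian groups of the second kind (Beardon~\cite{Bea1}, Tukia~\cite{Tuk}; compare the parabolic gap condition of Dal'bo--Otal--Peign\'e~\cite{DOP}). In those arguments the loss comes from gaps in the limit set. Here it comes from the strictness of Minkowski's inequality.

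\subsection{Outline of the paper}
Section~\ref{sec2} fixes notation. In an affine chart the limit curve is a monotone path $f$ of symmetric matrices, and in Section~\ref{sec3} we give the interval $[x,y]$ the length $|\det(f(y)-f(x))|^{1/n}$. This length is superadditive, and it is additive on an arc only if $\rho(\Gamma)$ is conjugate into $N_D$.

In Section~\ref{sec4} we consider the dyadic intervals that correspond to the thick part of $\HH/\Gamma$. Outside the diagonal case, compactness gives a uniform loss of length under subdivision. Together with a bound on cusp excursions, this makes the lengths summable to some power $s<1$. In Section~\ref{sec5} we bound the Poincar\'e series by this sum and compute the exponent in the diagonal case.

\section{Notation and preliminaries}\label{sec2}

\subsection{Lattices}\label{sec:lattice}
We write $\dist$ for the hyperbolic distance and use $i\in\HH$ as base point. The following facts are classical (see~\cite{Bea2,Pat,Sul}). A discrete subgroup of $\PSL$ is a lattice if and only if it is finitely generated and its limit set is $S^1$. A lattice $\Gamma$ acts minimally on $S^1$, the attracting fixed points of its hyperbolic elements are dense, and $\sum_\gamma e^{-s\dist(i,\gamma i)}$ has critical exponent $1$.

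There is a $\Gamma$-invariant family of disjoint open horoballs $H_p$, one at each parabolic fixed point $p$, such that $\Gamma$ acts cocompactly on the complement of their union. The family is empty if $\Gamma$ is cocompact. We shrink the horoballs so that they are at distance greater than $2$ from one another and from the orbit $\Gamma i$. A bounded set then meets only finitely many of them. If $P\in\Gamma$ is parabolic and fixes $p$, then $\langle P\rangle$ acts cocompactly on the horocycle $\partial H_p$.

Fix $r$ such that every point outside the horoballs is within distance $r$ of $\Gamma i$, and define the compact set
\[
K=\{u\in\PSL\mid\dist(i,ui)\le r\}.
\]

\subsection{Basics of $\Sp$}
For $g\in\Sp$ we have $\om(\kappa(g))=\frac2n\log\|\Lambda^ng\|$, where the norm is the operator norm, and $g^{-1}$ has the same singular values as $g$. Hence $\om\circ\kappa$ is subadditive and invariant under inversion. In particular, conjugating $\rho$ does not change $\delta_\rho(\om)$.

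Let $L_\infty=\mathrm{Span}(e_1,\dots,e_n)$. The Lagrangians transverse to $L_\infty$ are the column spans $L_M$ of the matrices $\left(\begin{smallmatrix}M\\ \Id\end{smallmatrix}\right)$, where $M$ ranges over the space $\Sym$ of symmetric matrices. The stabilizer of $L_\infty$ acts on these as the group of all maps
\begin{equation}\label{eq:affine}
M\mapsto AMA^T+B,\qquad A\in\mathrm{GL}(n,\R),\quad B\in\Sym.
\end{equation}
The elements fixing both $L_\infty$ and $L_0$ are the matrices $\diag(A,A^{-T})$. The group $\Sp\cap\mathrm O(2n)$ acts transitively on $\mathcal F_\alpha$.

The \emph{diagonal circle} is
\[
\mathcal C=\{\ell\otimes\R^n\mid\ell\in\R\mathrm P^1\}=\{L_{t\Id}\mid t\in\R\}\cup\{L_\infty\}.
\]
The element $h\otimes Q\in N_D$ acts on $\mathcal C\cong\R\mathrm P^1$ as $h$ does.

\begin{lemma}\label{lem:stab}
If $g\in\Sp$ preserves $\mathcal C$, then $g\in N_D$.
\end{lemma}

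\begin{proof}
Since $N_D$ is $2$-transitive on $\mathcal C$, we may assume that $g$ fixes $L_\infty$ and $L_0$, so that $g=\diag(A,A^{-T})$. Then $gL_{\Id}=L_{AA^T}$ lies in $\mathcal C$. Hence $A=tQ$ with $t>0$ and $Q\in\mathrm O(n)$, and $g=\diag(t,t^{-1})\otimes Q$.
\end{proof}

\begin{lemma}[Minkowski's determinant inequality]\label{lem:mink}
If $A,B\in\Sym$ are positive definite, then $\det(A+B)^{1/n}\ge(\det A)^{1/n}+(\det B)^{1/n}$. Equality forces $A$ and $B$ to be proportional.
\end{lemma}

\begin{proof}
After a simultaneous congruence, $A+B=\Id$. The arithmetic--geometric mean inequality gives $(\det A)^{1/n}+(\det B)^{1/n}\le\frac1n(\tr A+\tr B)=1$, with equality only if $A$ and $B$ are scalar.
\end{proof}

\subsection{Positivity and maximal representations}\label{sec:pos}
A triple of Lagrangians is \emph{positive} if some element of $\Sp$ carries it to $(L_\infty,L_M,L_{M'})$ with $M'-M$ definite, of either sign. By~\eqref{eq:affine}, every element carrying the first Lagrangian to $L_\infty$ then has this property. This is the notion used in~\cite{Yao}, following Guichard--Wienhard~\cite{GW}. We will not need longer tuples.

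From now on $\rho$ is maximal, so the continuous equivariant map $\xi$ sends triples of distinct points to positive triples. In particular, $\xi(x)$ and $\xi(y)$ are transverse for $x\ne y$. Given $w\in S^1$ and $g\in\Sp$ with $g\xi(w)=L_\infty$, we can write
\[
g\xi(x)=L_{f(x)}\qquad(x\ne w).
\]
We call the continuous map $f:S^1\setminus\{w\}\to\Sym$ a \emph{chart at $w$}. The matrix $f(y)-f(x)$ is definite whenever $x\neq y$. Its sign is constant on the connected set of pairs in which $x$ precedes $y$ along the line $S^1\setminus\{w\}$.

\section{Superadditivity}\label{sec3}

\subsection{Determinant lengths}
For $x,y\in S^1$, let $V_x,V_y$ be $2n\times n$ matrices whose columns are orthonormal bases of $\xi(x),\xi(y)$. Let $v_x$ be the wedge product of the columns of $V_x$. For $\gamma\in\Gamma$ define
\[
\tau(x,y)=|\det(V_x^T\Omega V_y)|^{1/n},\qquad c(\gamma,x)=\|\Lambda^n\rho(\gamma)\,v_x\|^{1/n}.
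\]
These functions are continuous and do not depend on the bases. The function $\tau$ is symmetric, is at most $1$, and vanishes exactly on the diagonal. We have
\begin{equation}\label{eq:cocycle}
c(\gamma\eta,x)=c(\gamma,\eta x)\,c(\eta,x),\qquad 0<c(\gamma,x)^2\le e^{\om(\kappa(\rho(\gamma)))}.
\end{equation}
Moreover, $\rho(\gamma)V_x=V_{\gamma x}T$ for a matrix $T$ with $|\det T|=c(\gamma,x)^n$. Since $\rho(\gamma)$ preserves $\Omega$, it follows that
\begin{equation}\label{eq:tau}
\tau(\gamma x,\gamma y)=\frac{\tau(x,y)}{c(\gamma,x)\,c(\gamma,y)}.
\end{equation}
For $x,y\ne w$ define
\[
D_w(x,y)=\frac{\tau(x,y)}{\tau(x,w)\,\tau(y,w)}.
\]
This is continuous in $(w,x,y)$, and~\eqref{eq:tau} gives
\begin{equation}\label{eq:equiv}
D_{\gamma w}(\gamma x,\gamma y)=c(\gamma,w)^2\,D_w(x,y).
\end{equation}

\begin{lemma}\label{lem:super}
If $y$ lies between $x$ and $z$ in $S^1\setminus\{w\}$, then
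\begin{equation}\label{eq:super}
D_w(x,z)\ge D_w(x,y)+D_w(y,z).
\end{equation}
If for some $w$ equality holds for all such triples, then $\rho(\Gamma)$ is conjugate into $N_D$.
\end{lemma}

\begin{proof}
Take the chart $f$ at $w$ given by an orthogonal $g\in\Sp$. Applying $g$ to the Lagrangians does not change $\tau$. The quotient defining $D_w(x,y)$ is also unchanged if $V_x$ and $V_y$ are replaced by arbitrary bases of the same subspaces. Using the bases $\left(\begin{smallmatrix}f(x)\\ \Id\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}f(y)\\ \Id\end{smallmatrix}\right)$, and the basis $\left(\begin{smallmatrix}\Id\\0\end{smallmatrix}\right)$ of $L_\infty$, we find
\[
D_w(x,y)=|\det(f(y)-f(x))|^{1/n}.
\]
The matrices $f(y)-f(x)$ and $f(z)-f(y)$ are definite of the same sign, so~\eqref{eq:super} follows from Lemma~\ref{lem:mink}.

If equality always holds, then any three values of $f$ are collinear. So $f$ takes its values in a line $\{M_0+tM_1\mid t\in\R\}$ with $M_1$ positive definite. A map of the form~\eqref{eq:affine} takes this line to $\R\,\Id$. After conjugating $\rho$, we may therefore assume that $\xi(S^1)\subset\mathcal C$. A continuous injection between circles is onto, so $\rho(\Gamma)$ preserves $\mathcal C$, and Lemma~\ref{lem:stab} applies.
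\end{proof}

\begin{proposition}\label{prop:strict}
Suppose that $\rho(\Gamma)$ is not conjugate into $N_D$. Then for every $w\in S^1$, every nonempty open arc $U\subset S^1\setminus\{w\}$ contains a triple for which~\eqref{eq:super} is strict.
\end{proposition}

\begin{proof}
Suppose that equality holds throughout $U$. Choose a hyperbolic $\gamma\in\Gamma$ whose attracting fixed point $\gamma^+$ lies in $U$. As $w\ne\gamma^+$, the points $w_k=\gamma^{-k}w$ converge to the repelling fixed point $\gamma^-$.

Let $y$ lie between $x$ and $z$ in $S^1\setminus\{\gamma^-\}$. For large $k$, the point $y$ also lies between $x$ and $z$ in $S^1\setminus\{w_k\}$, and $\gamma^kx,\gamma^ky,\gamma^kz\in U$. By~\eqref{eq:equiv},
\[
D_{w_k}(x,z)=D_{w_k}(x,y)+D_{w_k}(y,z).
\]
Letting $k\to\infty$, we obtain the same equality for $D_{\gamma^-}$. By Lemma~\ref{lem:super}, this contradicts the hypothesis.
\end{proof}

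\subsection{Parabolic elements}
Superadditivity also gives the one estimate that we need in the cusps.

\begin{lemma}\label{lem:para}
Let $P\in\Gamma$ be parabolic with fixed point $p$, and let $E\subset S^1\setminus\{p\}$ be compact. There is $a>0$ such that $c(P^k,w)\ge a(1+|k|)$ for all $k\in\mathbb Z$ and $w\in E$.
\end{lemma}

\begin{proof}
We first show that $c(P,p)=1$. If $c(P,p)<1$, then~\eqref{eq:tau} gives $\tau(Px,p)>\tau(x,p)>0$ for all $x\ne p$ near $p$. This is impossible, because $P^kx\to p$ and hence $\tau(P^kx,p)\to0$. The same argument applies to $P^{-1}$, and $c(P^{-1},p)=c(P,p)^{-1}$. So $c(P,p)=1$.

By~\eqref{eq:equiv}, $D_p$ is now $P$-invariant. The points $P^kw$ move monotonically along $S^1\setminus\{p\}$, so~\eqref{eq:super} and~\eqref{eq:tau} give
\[
|k|\,D_p(w,Pw)\le D_p(w,P^kw)=\frac{\tau(w,P^kw)\,c(P^k,w)}{\tau(w,p)^2}\le\frac{c(P^k,w)}{\tau(w,p)^2}.
\]
The function $\tau(w,p)^2D_p(w,Pw)$ has a positive minimum on $E$. This proves the lemma for $k\ne0$, and $c(P^0,w)=1$.
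\end{proof}

\section{Dyadic intervals}\label{sec4}

\subsection{Thick intervals}
A \emph{dyadic interval} is an interval $[k2^{-m},(k+1)2^{-m}]$ contained in $[0,1]$, with $k,m\ge0$ integers. For such an interval $I=[x,y]$ put
\[
D(I)=D_\infty(x,y),\qquad g_I(z)=x+(y-x)z,\qquad z_I=g_I(i).
\]
We regard $g_I$ as an element of $\PSL$. By~\eqref{eq:super}, $\sum_JD(J)\le D(I)$ for any family of dyadic intervals $J\subset I$ with disjoint interiors. We will use three elementary properties of the points $z_I$.
\begin{enumerate}
\item[(a)] If $J$ is a half of $I$, then $g_I^{-1}z_J\in\{\frac i2,\frac{1+i}2\}$, so $\dist(z_I,z_J)<1$.
\item[(b)] Distinct points $z_I$ are at distance at least $\log2$.
\item[(c)] Every point of the box $\mathcal B=\{x+iy\mid0<x,y<1\}$ is within distance $2$ of some $z_I$. (Take $I\ni x$ with $|I|/2<y\le|I|$.)
\end{enumerate}

Call $I$ \emph{thick} if $z_I$ lies in none of the horoballs $H_p$. In that case $g_I\in\Gamma K$. The interval $[0,1]$ is thick, since $z_{[0,1]}=i$. For thick $I$, let $S(I)$ be the set of maximal thick intervals properly contained in $I$, and put
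\[
S^0(I)=\{I\},\qquad S^{m+1}(I)=\bigcup_{J\in S^m(I)}S(J).
\]
The members of $S^m(I)$ have disjoint interiors and Euclidean length at most $2^{-m}|I|$. Every thick interval belongs to $S^m([0,1])$ for some $m$. If $\Gamma$ is cocompact, $S(I)$ simply consists of the two halves of $I$.

\begin{lemma}\label{lem:size}
For every $R>0$ there is $C_R\ge1$ such that, whenever $\gamma\in\Gamma$ and $\dist(\gamma i,z_I)\le R$,
\[
C_R^{-1}\,c(\gamma^{-1},\infty)^{-2}\le D(I)\le C_R\,c(\gamma^{-1},\infty)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $u=\gamma^{-1}g_I$, so that $u(\infty)=\gamma^{-1}(\infty)$. By~\eqref{eq:equiv} and~\eqref{eq:cocycle},
\[
D(I)=c(\gamma,u(\infty))^2\,D_{u(\infty)}(u(0),u(1))=c(\gamma^{-1},\infty)^{-2}\,D_{u(\infty)}(u(0),u(1)).
\]
The last factor is a positive continuous function of $u$, and $u$ lies in the compact set where $\dist(i,ui)\le R$.
\end{proof}

\subsection{Loss of length}

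\begin{lemma}\label{lem:loss}
Suppose that $\rho(\Gamma)$ is not conjugate into $N_D$. There are $m\ge1$ and $\theta<1$ such that $\sum_{J\in S^m(I)}D(J)\le\theta D(I)$ for every thick $I$.
\end{lemma}

\begin{proof}
For $g\in\PSL$ set
\[
\varphi_m(g)=\sum_{k=0}^{2^m-1}\frac{D_{g(\infty)}\big(g(k2^{-m}),\,g((k+1)2^{-m})\big)}{D_{g(\infty)}\big(g(0),g(1)\big)}.
\]
These functions are continuous. They satisfy $\varphi_m(\gamma g)=\varphi_m(g)$ for $\gamma\in\Gamma$ by~\eqref{eq:equiv}, and $\varphi_{m+1}\le\varphi_m\le1$ by~\eqref{eq:super}.

Fix $g$. Proposition~\ref{prop:strict}, with $w=g(\infty)$, gives $0<x<y<z<1$ such that~\eqref{eq:super} is strict for $g(x),g(y),g(z)$. By continuity we may take $x,y,z$ to be multiples of $2^{-m}$ for some $m$, and then $\varphi_m(g)<1$. Thus the increasing open sets $\{\varphi_m<1\}$ cover $K$, and for some $m$ we have $\theta:=\max_K\varphi_m<1$.

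If $I$ is thick, then $g_I\in\Gamma K$. Each member of $S^m(I)$ lies in one of the $2^m$ equal parts of $I$, so $\sum_{J\in S^m(I)}D(J)\le\varphi_m(g_I)D(I)\le\theta D(I)$.
\end{proof}

\subsection{Cusp excursions}
The next lemma is immediate when $\Gamma$ is cocompact.

\begin{lemma}\label{lem:cusp}
There is $C\ge1$ such that $\sum_{J\in S(I)}D(J)^{2/3}\le C\,D(I)^{2/3}$ for every thick $I$.
\end{lemma}

\begin{proof}
It suffices to bound the sum over those $J\in S(I)$ that lie in a given half $I'$ of $I$. If $I'$ is thick, the only such $J$ is $I'$, and $D(I')\le D(I)$.

Suppose that $I'$ is not thick. Write $g_I=\gamma u$ with $\gamma\in\Gamma$ and $u\in K$, and let $\gamma H_p$ be the horoball containing $z_{I'}$. By (a), $H_p$ meets the ball of radius $r+1$ about $i$. So $p$ belongs to a finite set independent of $I$, and we may allow constants to depend on $p$. For each $p$ in this set, fix a parabolic element $P\in\Gamma$ fixing $p$.

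\emph{The point $w=\gamma^{-1}(\infty)=u(\infty)$ stays away from $p$.} Indeed, $u$ belongs to the compact set
\[
K_p=\big\{v\in K\ \big|\ v(i)\notin H_p,\text{ and }v(\tfrac i2)\text{ or }v(\tfrac{1+i}2)\text{ lies in }\overline{H_p}\big\}.
\]
No $v\in K_p$ sends $\infty$ to $p$, for otherwise $v^{-1}H_p$ would be a half-plane $\{\operatorname{Im}z>t\}$ with both $t\ge1$ and $t\le\frac12$. Hence $w$ lies in the compact subset $E=\{v(\infty)\mid v\in K_p\}$ of $S^1\setminus\{p\}$.

\emph{The points $z_J$ stay near the horocycle $\gamma\,\partial H_p$.} Let $J\in S(I)$ with $J\subset I'$. By maximality of $J$, no dyadic interval $J'$ with $J\subsetneq J'\subset I'$ is thick. Consecutive points $z_{J'}$ are less than $1$ apart and distinct horoballs are more than $2$ apart, so all these points lie in $\gamma H_p$. As $z_J$ does not, it is within distance $1$ of $\gamma\,\partial H_p$. Consequently
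\[
\dist(\gamma P^ki,z_J)\le R\quad\text{for some }k\in\mathbb Z,
\]
where $R$ depends only on $p$. By (b), each $k$ occurs for a bounded number of $J$.

Lemma~\ref{lem:size}, the cocycle identity~\eqref{eq:cocycle} and Lemma~\ref{lem:para} now give
\[
\frac{D(J)}{D(I)}\le C_rC_R\,\frac{c(\gamma^{-1},\infty)^2}{c(P^{-k}\gamma^{-1},\infty)^2}=\frac{C_rC_R}{c(P^{-k},w)^2}\le\frac{C_rC_R}{a^2(1+|k|)^2}.
\]
Since $\sum_k(1+|k|)^{-4/3}<\infty$, the lemma follows.
\end{proof}

\subsection{Summability}

\begin{proposition}\label{prop:sum}
If $\rho(\Gamma)$ is not conjugate into $N_D$, there is $s\in(0,1)$ such that $\sum_{I\text{ thick}}D(I)^s<\infty$.
\end{proposition}

\begin{proof}
Take $m,\theta,C$ from Lemmas~\ref{lem:loss} and~\ref{lem:cusp}. Choose $t\in(0,1)$ so small that $\lambda:=\theta^{1-t}C^{mt}<1$, and let $s=(1-t)+\frac23t$. For thick $I$, H\"older's inequality and $m$ applications of Lemma~\ref{lem:cusp} give
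\[
\sum_{J\in S^m(I)}D(J)^s\le\Big(\sum_{J\in S^m(I)}D(J)\Big)^{1-t}\Big(\sum_{J\in S^m(I)}D(J)^{2/3}\Big)^{t}\le\lambda\,D(I)^s.
\]
Also $\sum_{J\in S(I)}D(J)^s\le C\,D(I)^s$, because $s\ge\frac23$ and $D(J)\le D(I)$. So for $q\ge0$ and $0\le l<m$, the sum of $D(J)^s$ over $S^{qm+l}([0,1])$ is at most $\lambda^qC^lD([0,1])^s$. Summing over $q$ and $l$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec5}

We show that $\delta_\rho(\om)<1$ if $\rho(\Gamma)$ is not conjugate into $N_D$, and that $\delta_\rho(\om)=1$ if it is.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\rho(\Gamma)$ is not conjugate into $N_D$, and let $s<1$ be given by Proposition~\ref{prop:sum}. Let $\Gamma_{\mathcal B}=\{\gamma\in\Gamma\mid\gamma i\in\mathcal B\}$. For $\gamma\in\Gamma_{\mathcal B}$, use (c) to choose a dyadic interval $I$ with $\dist(\gamma i,z_I)\le2$. This interval is thick, since the horoballs are at distance greater than $2$ from $\Gamma i$. By~\eqref{eq:cocycle} and Lemma~\ref{lem:size},
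\[
e^{-\om(\kappa(\rho(\gamma)))}=e^{-\om(\kappa(\rho(\gamma^{-1})))}\le c(\gamma^{-1},\infty)^{-2}\le C_2\,D(I).
\]
As $\Gamma$ is discrete, each $I$ is chosen for a bounded number of $\gamma$. Therefore
\[
\sum_{\gamma\in\Gamma_{\mathcal B}}e^{-s\,\om(\kappa(\rho(\gamma)))}<\infty.
\]
The union of $\mathcal B$ with the boundary interval $(0,1)$ is open in the compact space $\HH\cup S^1$. By minimality, finitely many of its $\Gamma$-translates cover $S^1$, and hence they cover all but a compact subset of $\HH$. So $\Gamma$ is the union of a finite set and finitely many translates $\eta\Gamma_{\mathcal B}$ with $\eta\in\Gamma$. By subadditivity of $\om\circ\kappa$, the series over all of $\Gamma$ converges. Thus $\delta_\rho(\om)\le s<1$.

Now suppose that $\rho(\Gamma)$ is conjugate into $N_D$. We may assume that $\rho(\Gamma)\subset N_D$. The action on $\mathcal C\cong\R\mathrm P^1$ defines a homomorphism $j:\Gamma\to\PSL$. If $\rho(\gamma)=h\otimes Q$, then $j(\gamma)=\pm h$, and the singular values of $\rho(\gamma)$ are those of $h$, each repeated $n$ times. Hence
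\[
\om(\kappa(\rho(\gamma)))=2\log\sigma_1(h)=\dist(i,j(\gamma)i).
\]
It remains to show that $j$ is an isomorphism onto a lattice, for then $\delta_\rho(\om)=1$ by Section~\ref{sec:lattice}.

Let $\gamma\in\Gamma$ be hyperbolic, and take a chart $f$ at $\gamma^-$ with $f(\gamma^+)=0$. In the corresponding coordinates $\rho(\gamma)$ is $\diag(A,A^{-T})$ for some $A$. For $x\ne\gamma^\pm$ the matrix $f(x)$ is definite, and
\[
A^kf(x)(A^k)^T=f(\gamma^kx)\longrightarrow0.
\]
So $A^k\to0$, and $\xi(\gamma^+)$ is the sum of the generalized eigenspaces of $\rho(\gamma)$ for the eigenvalues of modulus greater than $1$. As $\rho(\gamma)=h\otimes Q$ with $Q$ orthogonal, this sum is $\ell\otimes\R^n$ for an eigenline $\ell$ of $h$. Thus $\xi(\gamma^+)\in\mathcal C$.

The points $\gamma^+$ are dense, so $\xi$ maps $S^1$ into $\mathcal C$. Being continuous and injective, it is a homeomorphism onto $\mathcal C$, and it conjugates the action of $\Gamma$ to that of $j$. Since $\Gamma$ acts faithfully, and properly discontinuously on triples of distinct points, $j$ is injective with discrete image. The image is finitely generated and acts minimally on the circle, so it is a lattice.
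\end{proof}

\begin{thebibliography}{99}

\bibitem{Bea1} A.~F. Beardon, \emph{Inequalities for certain Fuchsian groups}, Acta Math. \textbf{127} (1971), 221--258.

\bibitem{Bea2} A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics, vol.~91, Springer, 1983.

\bibitem{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem{Bon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{BILW} M.~Burger, A.~Iozzi, F.~Labourie, and A.~Wienhard, \emph{Maximal representations of surface groups: symplectic Anosov structures}, Pure Appl. Math. Q. \textbf{1} (2005), 543--590.

\bibitem{BIW} M.~Burger, A.~Iozzi, and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. (2) \textbf{172} (2010), 517--566.

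\bibitem{BP} M.~Burger and M.~B. Pozzetti, \emph{Maximal representations, non-Archimedean Siegel spaces, and buildings}, Geom. Topol. \textbf{21} (2017), arXiv:1509.01184.

\bibitem{CZZ2} R.~Canary, T.~Zhang, and A.~Zimmer, \emph{Patterson--Sullivan measures for transverse subgroups}, J. Mod. Dyn. \textbf{20} (2024), 319--377.

\bibitem{CZZ1} R.~Canary, T.~Zhang, and A.~Zimmer, \emph{Entropy rigidity for cusped Hitchin representations}, J. Topol. \textbf{19} (2026), Paper No.~e70064.

\bibitem{CTT} B.~Collier, N.~Tholozan, and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$}, Duke Math. J. \textbf{168} (2019), 2873--2949.

\bibitem{DOP} F.~Dal'bo, J.-P. Otal, and M.~Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. \textbf{118} (2000), 109--124.

\bibitem{FP} F.~Fanoni and M.~B. Pozzetti, \emph{Basmajian-type inequalities for maximal representations}, J. Differential Geom. \textbf{116} (2020), arXiv:1611.00286.

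\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Generalizing Lusztig's total positivity}, Invent. Math. \textbf{239} (2025), 707--799.

\bibitem{JM} M.~Jyothis and D.~Mart\'inez-Granado, \emph{Geodesic currents of coarse negative curvature}, preprint, 2026, arXiv:2605.14469.

\bibitem{KZ} D.~M. Kim and A.~Zimmer, \emph{Measurable boundary maps and Patterson--Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary}, preprint, 2026, arXiv:2603.28694.

\bibitem{Lab} F.~Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), arXiv:math/0512070.

\bibitem{Pat} S.~J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{PS} R.~Potrie and A.~Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. \textbf{209} (2017), 885--925.

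\bibitem{PSW} M.~B. Pozzetti, A.~Sambarino, and A.~Wienhard, \emph{Anosov representations with Lipschitz limit set}, Geom. Topol. \textbf{27} (2023), 3303--3360.

\bibitem{Sul} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{50} (1979), 171--202.

\bibitem{Tuk} P.~Tukia, \emph{The Hausdorff dimension of the limit set of a geometrically finite Kleinian group}, Acta Math. \textbf{152} (1984), 127--140.

\bibitem{Wie} A.~Wienhard, \emph{An invitation to higher Teichm\"uller theory}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018), vol.~II, World Scientific, 2018, pp.~1013--1039.

\bibitem{Yao2} Z.~Yao, \emph{Critical exponent rigidity for $\Theta$-positive representations}, preprint, 2025, arXiv:2505.17559.

\bibitem{Yao} Z.~Yao, \emph{Entropy rigidity for maximal representations}, preprint, 2026, arXiv:2601.03585.

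\end{thebibliography}

\end{document}
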